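# FRONTS OF ARBITRARY SPEED BETWEEN PERIODIC SOLUTIONS OF NONLINEAR DIFFUSION-REACTION EQUATIONS IN ONE DIMENSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bounded travelling waves of the complex diffusion-reaction (D-R) equation with nonlinearity $|C|^pC$, for every $p>0$. We show (a) that each Eckhaus-unstable periodic solution is invaded by modulated fronts of every speed, and (b) that, for scaled wavenumbers $-1<q_0\le0<q_1<1$, fronts replacing the pattern $q_1$ by the pattern $q_0$ exist at every speed if and only if $(q_1-q_0)^2\le(4+p)q_1^2-p$. No small parameter is involved. For (a) we use a Lyapunov function and degree theory with a circle symmetry. For (b) we combine these with an energy inequality for the stationary solutions. The quadratic and cubic D-R equations are special cases.

## I. INTRODUCTION

When the field in a D-R equation is complex, the equation can support a continuum of periodic patterns. One may then ask whether one pattern can advance into another, and at what speeds. We consider

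$$C_t+vC_x=DC_{xx}+\alpha C-b|C|^pC,\qquad D,\alpha,b,p>0. \tag{1}$$

Kaushal [1] studied the cases $p=1,2$, with $\alpha=a+U_0$, through the ansatz $C=r(\xi)e^{i\theta(\xi)+\delta t}$, $\xi=x-wt$. He obtained explicit profiles for $w=v$ and constant $\theta$. These are powers of sec and cosech, so they have real poles, and the nonlinear term requires $\delta=0$. Waves with a single phase have been studied much further for the Ginzburg-Landau equations [2,3], including bounded fronts into the zero state [4].

The substitution $C=(\alpha/b)^{1/p}u(\sqrt{\alpha/D}\,(x-vt),\alpha t)$ turns (1) into

$$u_t=u_{xx}+f(u),\qquad f(u)=u-|u|^pu. \tag{2}$$

For $|q|<1$ we write

$$u_q=\rho_qe^{iqx},\qquad \rho_q=(1-q^2)^{1/p},\qquad \Lambda(q)=(4+p)q^2-p<4q^2. \tag{3}$$

The plane wave $u_q$ is stationary. It is Eckhaus unstable to a sideband $k\ne0$ exactly when $k^2<\Lambda(q)$.

A single-phase wave $e^{i\omega t}A(x-ct)$ with $c\neq0$ can approach $u_q$ only if $\omega=cq$, so it cannot join two different patterns. Following Eckmann and Gallay [5], we therefore take

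$$u(x,t)=e^{iqx}Z(x-ct,x),\qquad Z(\xi,y+L)=Z(\xi,y),\qquad L=2\pi/k. \tag{4}$$

For $Q\in q+k\mathbb Z$ with $|Q|<1$, the wave $u_Q$ and its phase rotations correspond to the circle of profiles

$$O(Q)=\{\rho_Qe^{i\phi}e^{i(Q-q)y}:\phi\in\mathbb R\}.$$

A *front from $q_0$ to $q_1$* is a bounded solution (4), with $q=q_1$ and $k=q_1-q_0$, such that $Z(\xi,\cdot)$ approaches $O(q_0)$ as $\xi\to-\infty$ and $O(q_1)$ as $\xi\to+\infty$, in the $C^1$ distance.

Such fronts were constructed in [5] for $p=2$. That construction is perturbative: the invaded pattern has small amplitude and the speed is large. We know of no later result that removes these restrictions. Eckmann, Gallay and Wayne [6] treated the corresponding transition for spatially periodic data, where there is no front. They proved it for $p=2$ and $k>1$, and expected it throughout the region $q_1\le k<\sqrt{\Lambda(q_1)}$. Topological methods give waves of every speed for elliptic profile equations on cylinders [7,8]. The profile equation for (4), however, is not elliptic.

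Our main result is the following.

**Theorem 1.** *Let $p>0$ and $-1<q_0\le0<q_1<1$. Fronts from $q_0$ to $q_1$ exist for every speed $c>0$ if and only if*

$$(q_1-q_0)^2\le\Lambda(q_1). \tag{5}$$

*If the inequality is strict, then for each $c>0$ there are a front and constants $M,\gamma>0$ such that*

$$|u-u_{q_1}|\le Me^{-\gamma(x-ct)},\qquad |u-u_{q_0}|\le Me^{\gamma(x-ct)}. \tag{6}$$

*If (5) fails, there is no such front for large $c$.*

Sect. II compares the energies of the stationary solutions. Sect. III constructs waves invading any unstable pattern. Sect. IV proves Theorem 1 and applies it to the equations of [1], and Sect. V discusses what remains open. The idea of identifying the final state by its energy comes from [6], and the approximation of fronts on bounded intervals follows [9].

## II. STATIONARY SOLUTIONS OF THE NONLINEAR D-R EQUATION

### A. Period, phase and energy

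Put $\sigma=p/2$ and $F(u)=-\frac12|u|^2+|u|^{p+2}/(p+2)$. Let $e$ denote the spatial mean of $\frac12|u'|^2+F(u)$. For $u_q$ it equals

$$G(q)=\min_{S\ge0}\Big[\tfrac12(q^2-1)S+\frac{S^{1+\sigma}}{2(1+\sigma)}\Big]=-\frac{\sigma}{2(1+\sigma)}(1-q^2)_+^{1+1/\sigma}. \tag{7}$$

The function $G$ is $C^1$, even, nonpositive, and strictly increasing on $[0,1]$. For any function with $u(x+\ell)=e^{i\Phi}u(x)$, Fourier expansion and (7) give

$$e\ge G\big(\operatorname{dist}(\Phi,2\pi\mathbb Z)/\ell\big), \tag{8}$$

with strict inequality unless $|u|$ is constant.

Now let $u''+f(u)=0$, and suppose that $S=|u|^2$ is nonconstant with minimal period $\ell$. The first integrals are $J=\operatorname{Im}\bar uu'$ and $h=\frac12|u'|^2-F(u)$. If $J\ne0$, let $\Phi$ be the increase of $\arg u$ over one period. If $J=0$, then $u$ is real up to a constant phase and $u(x+\ell)=-u(x)$, and we put $\Phi=\pi$. We call $Q=\Phi/\ell$ the *mean wavenumber*. This section establishes that

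$$|\Phi|\ge\pi\qquad\text{and}\qquad e>G(Q). \tag{9}$$

For $J=0$ this follows from (8). By complex conjugation we may assume $J>0$. Then

$$\tfrac14S'^2=P(S):=-J^2+2hS-S^2+\frac{S^{2+\sigma}}{1+\sigma},\qquad S\frac{dP}{dS}-P=J^2-S^2+S^{2+\sigma}. \tag{10}$$

From here on, primes on functions of $S$ denote derivatives in $S$.

Let $\Omega$ be the open set of pairs $(J,h)$, $J>0$, for which $P$ is positive between two simple zeros $0<s_1<s_2$. These zeros are unique because $P'''>0$. Evaluating (10) at $s_2$ gives $J<s_2<1$ and then $0<h<1$, so $\Omega$ is bounded. With all integrals taken over $[s_1,s_2]$, we have

$$\ell=\int\frac{dS}{\sqrt P},\qquad \Phi=J\int\frac{dS}{S\sqrt P},$$

and we define

$$N=\int\frac{S^{1+\sigma}dS}{\sqrt P},\qquad A=\int\frac{\sqrt P}{S}\,dS .$$

Multiplying the stationary equation by $\bar u$ gives the first expression below, and the definition of $h$ gives the second:

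$$\ell e=-\frac{\sigma N}{2(1+\sigma)}=A+J\Phi-h\ell .$$

Since $dA=\ell\,dh-\Phi\,dJ$, it follows that

$$de=J\,dQ-A\ell^{-2}\,d\ell. \tag{11}$$

Write $P=\Pi\,\Gamma$ with $\Pi=(S-s_1)(s_2-S)$. Then $-\Gamma$ is the divided difference $P[s_1,s_2,S]$. The Hermite-Genocchi formula gives $\Gamma=1-K$, where

$$K(S)=(2+\sigma)\iint_{t_1,t_2\ge0,\ t_1+t_2\le1}\big(t_1s_1+t_2s_2+(1-t_1-t_2)S\big)^\sigma dt_1dt_2 .$$

For $\psi=(a+tS)^\sigma$ with $a,t>0$, we have $\psi'>0$ and

$$S\psi''+2\psi'=\sigma t(a+tS)^{\sigma-2}\big(2a+(1+\sigma)tS\big)>0 .$$

Hence $K'>0$ and $SK''+2K'>0$. So $\Gamma$ is positive and decreasing on $[0,s_2]$. For every $\nu>0$ we obtain, on $[s_1,s_2]$,

$$(\Gamma^{-\nu})'>0,\qquad (S\Gamma^{-\nu})''=\frac{\nu(SK''+2K')}{\Gamma^{\nu+1}}+\frac{\nu(\nu+1)SK'^2}{\Gamma^{\nu+2}}>0. \tag{12}$$

Since $J^2=s_1s_2\Gamma(0)$, we can also write

$$\Phi=\int\sqrt{\frac{\Gamma(0)}{\Gamma(S)}}\;\frac{\sqrt{s_1s_2}\,dS}{S\sqrt\Pi}. \tag{13}$$

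The measure $\sqrt{s_1s_2}\,dS/(S\sqrt\Pi)$ has mass $\pi$. Thus $\Phi>\pi$, which is the first part of (9).

### B. A nonvanishing Jacobian

We next show that $d\ell$ and $dN$ are linearly independent everywhere in $\Omega$. For $p=2$ the equivalent nondegeneracy of $(\ell,\Phi)$ is due to Gallay and Haragus [10], who used the fact that $P$ is then a cubic.

Let $\langle\cdot\rangle$ denote half the integral along a small complex loop around $[s_1,s_2]$. The orientation is chosen so that it reproduces the integrals above. Exact derivatives have zero integral.

If $\psi$ is holomorphic near the segment and $a_1,\dots,a_j$ lie on the segment, then

$$\Big\langle\frac{\psi\,\Pi^{-1/2}}{(S-a_1)\cdots(S-a_j)}\Big\rangle=\int\psi[a_1,\dots,a_j,S]\,\Pi^{-1/2}dS. \tag{14}$$

Indeed, $\psi/\prod(S-a_i)$ differs from the divided difference by a rational function that has its poles on the segment and vanishes at infinity. Its contribution is zero, as one sees by enlarging the loop. In particular, (14) is positive when $\psi^{(j)}>0$ on the segment.

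Put $m_\nu=\langle S^\nu P^{-3/2}\rangle$. Differentiation under the loop integral gives

$$\ell_h=-m_1,\qquad \ell_J=Jm_0,\qquad N_h=-m_{2+\sigma},\qquad N_J=Jm_{1+\sigma}.$$

The identities $\langle(P^{-1/2})'\rangle=\langle(SP^{-1/2})'\rangle=0$ read

$$m_{1+\sigma}=\frac{2(1+\sigma)}{2+\sigma}(m_1-hm_0),\qquad m_{2+\sigma}=\frac{2(1+\sigma)}{\sigma}(hm_1-J^2m_0).$$

Now consider the quadratic

$$B(S)=SP'-(2+\sigma)P=\sigma S^2-2(1+\sigma)hS+(2+\sigma)J^2 .$$

Since $B(s_1)>0>B(s_2)$, its roots satisfy $s_1<\beta<s_2<\beta_+$. The preceding formulas yield

$$\ell_JN_h-\ell_hN_J=\frac{2(1+\sigma)J}{2+\sigma}\,(m_1-\beta m_0)(m_1-\beta_+m_0). \tag{15}$$

Using $\sigma(S-\beta_+)=B/(S-\beta)$ and integrating by parts, we find

$$\sigma(m_1-\beta_+m_0)=\Big\langle\frac{SP'-(2+\sigma)P}{(S-\beta)P^{3/2}}\Big\rangle=-\Big\langle\Big(\frac{2S}{(S-\beta)^2}+\frac{\sigma}{S-\beta}\Big)\Gamma^{-1/2}\Pi^{-1/2}\Big\rangle .$$

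This is negative by (12) and (14). For the same reason,

$$m_1=-\Big\langle\frac{S\Gamma^{-3/2}\,\Pi^{-1/2}}{(S-s_1)(S-s_2)}\Big\rangle<0 .$$

Finally, $m_1-\beta m_0$ is a convex combination of $m_1$ and $m_1-\beta_+m_0$, so it is negative as well. Hence (15) never vanishes.

### C. Comparison with the plane waves

Let $\Delta=e-G(Q)$ on $\Omega$. At a critical point of $\Delta$, both $de$ and, by (11), $d\ell$ would be multiples of $dQ$. Then $d\ell$ and $dN$ would be dependent. Thus $\Delta$ has no critical point.

Consider a sequence in $\Omega$ tending to $(J^*,h^*)\in\partial\Omega$. Passing to a subsequence, let $s_i\to s_i^*$. There are three cases.

**(i) $s_2^*=0$.** Then $e\to0$. Since $G\le0$, we have $\liminf\Delta\ge0$.

**(ii) $s=s_2^*>0$ is a multiple zero of the limiting $P$.** We claim that

$$e\to-\frac{\sigma s^{1+\sigma}}{2(1+\sigma)},\qquad Q\to J^*/s .$$

This is immediate if $s_1^*=s$. Otherwise $\ell\to\infty$, while $\Gamma$ stays bounded below on $[0,s-\varepsilon]$ for each $\varepsilon>0$. By (13), the contributions of that interval to $\ell$, $N$ and $\Phi$ stay bounded, and the claim follows. By (10), $s^\sigma=1-(J^*/s)^2$. Hence $\Delta\to0$.

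**(iii) $s_2^*>0$ is a simple zero.** The limiting $\Gamma$ is then positive on $[0,s_2^*]$. We must have $s_1^*=0$, since otherwise the limit point would lie in $\Omega$. The period $\ell$ has a finite positive limit. The measure in (13) concentrates at $0$, so $\Phi\to\pi$. By (8), $\liminf\Delta\ge0$.

If $\Delta\le0$ at some point, $\Delta$ would therefore attain its minimum inside $\Omega$. This is impossible, and (9) is proved.

## III. TRAVELLING WAVES INVADING AN UNSTABLE PATTERN

### A. General results

Fix $0<q<1$, $k>0$ and $c>0$. Let $\mathcal D=\partial_y+iq$, and let $\|\cdot\|$ be the root mean square over a period in $y$. Define

$$E(Z)=\frac1L\int_0^L\Big(\tfrac12|\mathcal DZ|^2+F(Z)\Big)dy,\qquad E'(Z)=-\mathcal D^2Z-f(Z).$$

The ansatz (4) solves (2) when

$$Z_{\xi\xi}+2\mathcal DZ_\xi+cZ_\xi=E'(Z). \tag{16}$$

Equivalently, $W(\xi,t)=Z(\xi,\xi+ct)$ is an $L/c$-periodic solution of the parabolic equation

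$$\mathcal LW:=W_t-(\partial_\xi+iq)^2W-cW_\xi=f(W). \tag{17}$$

Every bounded solution of (2) defined for all times satisfies $|u|\le1$. This follows by comparing $|u|^2$ with solutions of $\dot m=2m(1-m^\sigma)$.

**Lyapunov function.** Since $\mathcal D$ is skew-adjoint, (16) gives

$$H(\xi):=\tfrac12\|Z_\xi\|^2-E(Z)+G(q),\qquad H'=-c\|Z_\xi\|^2. \tag{18}$$

The derivative of $f$ is locally Hölder continuous. We may thus apply interior parabolic estimates [11] both to (17) and to its linearization, which is satisfied by $W_\xi$ and $W_t$. They show that solutions with $|W|\le1$ are locally precompact in $C^2$. Applied to $Z_\xi=W_\xi-W_t/c$, and combined with (16) and (18), they also give

$$\sup_y\big(|Z_\xi|+|Z_{\xi y}|+|E'(Z)|\big)\le M\,[H(\xi-1)-H(\xi+1)]^{1/2}. \tag{19}$$

For a bounded solution on the whole line, $H$ is bounded and monotone. By (19), every limit point of $Z(\xi,\cdot)$ as $\xi\to\pm\infty$ is stationary and has energy $G(q)-H(\pm\infty)$.

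**Second variation.** At $\rho_q$, in the direction $a+ib$, the second variation of $E$ is the mean of

$$a_y^2+b_y^2+2q(ab_y-ba_y)+p(1-q^2)a^2 .$$

On constants it is positive except along the tangent to $O(q)$. On the modes of wavenumber $\kappa=jk$, $j\ge1$, it splits into two blocks equivalent to

$$\begin{pmatrix}\kappa^2+p(1-q^2)&2q\kappa\\2q\kappa&\kappa^2\end{pmatrix},\qquad \det=\kappa^2\big(\kappa^2-\Lambda(q)\big). \tag{20}$$

The same formula holds at any circle $O(Q)$, with $Q$ in place of $q$.

**Stationary profiles of low energy.** Let $\Sigma$ be the set of $L$-periodic $\varphi$ with $E'(\varphi)=0$ and $E(\varphi)\le G(q)$. It is compact in $C^2$ and does not contain $0$.

An element of $\Sigma$ with constant modulus lies on a circle $O(Q)$ with $|Q|\le q$. For any other element, $L=j\ell$ with $j\ge1$ an integer, and $j\Phi\equiv qL$ modulo $2\pi$. By (9), the mean wavenumber of $e^{iqy}\varphi$ then satisfies

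$$Q\in q+k\mathbb Z,\qquad k/2\le|Q|<q. \tag{21}$$

Profiles close to $O(q)$ have winding number zero, hence mean wavenumber $q$. So $O(q)$ is isolated in $\Sigma$.

### B. The problem on a bounded interval

Assume now that $k^2<\Lambda(q)$. By (20), there is a small trigonometric polynomial $\psi$ such that $g_s=\rho_q+s\psi$ satisfies $|g_s|\le1$ and $E(g_s)<G(q)$ for $0<s\le1$.

Let $d(\xi)$ be the $\|\cdot\|$-distance from $Z(\xi,\cdot)$ to $O(q)$. Choose $\delta>0$ smaller than the distance from $O(q)$ to the rest of $\Sigma$. Then choose $\eta$, with $0<\eta<G(q)-E(g_1)$, so small that every solution with $|Z|\le1$ obeys

$$0\le H\le\eta\ \text{ on }[\xi-1,\xi+1]\quad\Longrightarrow\quad d(\xi)\ne\delta. \tag{22}$$

Such an $\eta$ exists. Otherwise (19) and compactness would produce an element of $\Sigma$ at distance exactly $\delta$ from $O(q)$.

For $n\ge3$ and $\lambda,s\in[0,1]$, consider the $L/c$-periodic problem

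$$\mathcal LW=\lambda f(W)\ \text{ for }|\xi|<n,\qquad W_\xi(-n,t)=0,\qquad W(n,t)=g_s(n+ct). \tag{23}$$

The function $m=|W|^2$ satisfies

$$m_t-m_{\xi\xi}-cm_\xi\le2\lambda m(1-m^\sigma).$$

Multiplying by $e^{c\xi}(m-1)_+$ and integrating over the interval and one period shows that $|W|\le1$. The same calculation with $e^{c\xi}m$ proves uniqueness for the linear problem. The principal part of $\mathcal L$ is scalar, so Schauder theory and the Fredholm alternative [11] make the linear problem uniquely solvable for Hölder data.

Let $X$ be the real Banach space of complex $C^1$ functions on $[-n,n]\times(\mathbb R/(L/c)\mathbb Z)$. Define $\mathcal K_sW$ as the solution $V$ of $\mathcal LV=f(W)$ with the boundary conditions in (23). This is a continuous family of compact maps of $X$.

By the bound $|W|\le1$ and parabolic estimates, all solutions of (23) lie inside one open ball $\mathcal B\subset X$ centred at $0$. The homotopy in $\lambda$ gives

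$$\deg(I-\mathcal K_0,\mathcal B,0)=1 .$$

At a fixed point of $\mathcal K_s$ we have $Z(n,\cdot)=g_s$. By (18), throughout $[-n,n]$,

$$H(\xi)\ge H(n)\ge G(q)-E(g_s)\ge0. \tag{24}$$

The quantities $H(0)$ and $d(1)$ are continuous on $X$. We can therefore introduce the open set

$$\mathcal U=\{W\in\mathcal B:\ H(0)<\eta,\ d(1)<\delta\}.$$

We shall show that some $\mathcal K_s$ has a fixed point on $\partial\mathcal U$. The following known fact [12] is needed.

*Let the circle act continuously by linear isometries on a Banach space. Let $\mathcal V$ be bounded, open and invariant, and let $\mathcal K$ be compact and equivariant, with no fixed point on $\partial\mathcal V$. If no fixed point of $\mathcal K$ in $\mathcal V$ is invariant under the whole circle, then $\deg(I-\mathcal K,\mathcal V,0)=0$.*

We recall the reason. Approximation and averaging over the circle reduce the statement to finite dimensions. There, for each large prime $r$, the subgroup $\mathbb Z_r$ acts freely off the subspace fixed by the circle. After a small $\mathbb Z_r$-equivariant perturbation, the zeros are nondegenerate and occur in groups of $r$ with equal index. The degree is thus divisible by every large prime.

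Suppose that no $\mathcal K_s$ has a fixed point on $\partial\mathcal U$. Then the degree on $\mathcal U$ is independent of $s$. At $s=1$, (24) gives $H(0)>\eta$ at every fixed point, so this degree is $0$.

At $s=0$, time translations commute with $\mathcal K_0$ and preserve $\mathcal B$ and $\mathcal U$. A fixed point invariant under them is independent of $t$, so its profile $Z=W$ is independent of $y$. The left boundary condition and (7) then give

$$H(-n)=G(q)-E(W(-n))\le0 .$$

Together with (24) and (18), this forces $W\equiv\rho_q$, which belongs to $\mathcal U$. The quoted fact shows that the degree on $\mathcal B\setminus\overline{\mathcal U}$ is $0$. Hence the degree on $\mathcal U$ is $1$, a contradiction.

There is therefore a fixed point on $\partial\mathcal U$, for some $s$. It satisfies $H(0)\le\eta$ and $d(1)\le\delta$, with equality in at least one of the two. By (24), $0\le H\le\eta$ on $[0,n]$. By (22), $d\ne\delta$ on $[1,n-1]$. We conclude that

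$$H(0)=\eta,\qquad H\ge0\ \text{ on }[-n,n],\qquad d<\delta\ \text{ on }[1,n-1]. \tag{25}$$

### C. Passage to the whole line

The numbers $\delta$ and $\eta$ do not depend on $n$. As $n\to\infty$, a subsequence converges locally in $C^2$ to a solution of (16) on $\mathbb R$ with

$$|Z|\le1,\qquad H(0)=\eta,\qquad H\ge0,\qquad d\le\delta\ \text{ on }[1,\infty).$$

Its limit points at $+\infty$ belong to $\Sigma$ and lie within $\delta$ of $O(q)$, so they belong to $O(q)$. Its limit points at $-\infty$ are stationary, with energy at most $G(q)-\eta$. In view of (21), we have proved the following.

**Theorem 2.** *Let $p>0$, $0<q<1$, $k>0$ and $k^2<\Lambda(q)$. For every $c>0$ there is a bounded solution (4) whose profile approaches $O(q)$ in $C^2$ as $\xi\to+\infty$. All its limit points as $\xi\to-\infty$ are stationary solutions with energy below $G(q)$ and mean wavenumber $|Q|<q$.*

## IV. FRONTS BETWEEN TWO PLANE WAVES

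In this section we prove Theorem 1. Throughout, $q=q_1$ and $k=q_1-q_0\ge q_1$.

### A. The case $k^2<\Lambda(q_1)$

Condition (5) implies $k<2q_1$, and hence $|q_0|<k/2$ and $|q_0|<q_1$. The only point of $q_1+k\mathbb Z$ in $(-q_1,q_1)$ is $q_0$, and it violates (21). Consequently, whenever (5) holds,

$$\Sigma=O(q_1)\cup O(q_0),\quad\text{together with }O(-q_1)\text{ if }q_0=0. \tag{26}$$

Only $O(q_0)$ has energy below $G(q_1)$. The wave given by Theorem 2 is therefore a front from $q_0$ to $q_1$.

To obtain (6), note that

$$k^2<\Lambda(q_1)<4k^2,\qquad \Lambda(q_0)<k^2 .$$

By (20), at both circles the second variation is nondegenerate in the normal directions. Near either circle $O$, in $H^1$, Taylor's formula therefore gives

$$|E(Z)-E(O)|\le M\|E'(Z)\|^2 .$$

This is the simplest form of the Łojasiewicz-Simon inequality [13]. Together with (18) and (19), it yields, for large $\pm\xi$,

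$$|H(\xi)-H(\pm\infty)|\le M'[H(\xi-1)-H(\xi+1)] .$$

Since $H$ is monotone and $H(+\infty)=0$, for large $\xi$ we get

$$H(\xi+1)\le\frac{M'}{1+M'}\,H(\xi-1).$$

The same argument applies to $H(-\infty)-H$ at the other end. So $H$ converges exponentially at both ends, and by (19) $Z_\xi$ decays exponentially, uniformly in $y$.

Thus $Z$ converges exponentially to one point of each circle. A phase rotation and a translation in $y$ set both limiting phases to zero. This proves (6).

### B. The case $k^2=\Lambda(q_1)$

Fix $c$ and $q_0$, and let $q^{(j)}\downarrow q_1$. The function $\Lambda(q)-(q-q_0)^2$ has derivative $2(4+p)q_1-2k>0$ at $q_1$. For large $j$, subsection A therefore gives fronts from $q_0$ to $q^{(j)}$, each with $H\ge0$.

Take $\delta=\rho_{q_1}/2$. This is less than the distance from $O(q_1)$ to the other circles in (26), because distinct Fourier modes are orthogonal. Translate each front in $\xi$ so that its distance from $O(q^{(j)})$ equals $\delta$ at $0$ and is at most $\delta$ on $[0,\infty)$.

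A subsequence converges locally to a bounded solution for the parameters $(q_1,k,c)$, with

$$H\ge0,\qquad d(0)=\delta,\qquad d\le\delta\ \text{ on }[0,\infty).$$

By (26) it approaches $O(q_1)$ at $+\infty$. Since $d(0)=\delta$, it is not independent of $\xi$, and so $H(-\infty)>0$. By (26) again, it approaches $O(q_0)$ at $-\infty$.

### C. The case $k^2>\Lambda(q_1)$

All the blocks (20) are now positive definite. There are thus $\varepsilon,\mu>0$ such that $E\ge G(q_1)+\mu$ at $H^1$-distance $\varepsilon$ from $O(q_1)$. We take $\varepsilon$ smaller than the distance to $O(q_0)$.

The profile of a front must be at this distance for some $\xi$. Since $H\ge H(+\infty)=0$, at that point

$$\tfrac12\|Z_\xi\|^2\ge E(Z)-G(q_1)\ge\mu .$$

On the other hand, $|Z_\xi|=|u_t|/c$. The bound $|u|\le1$ and interior estimates for (2) give $|u_t|\le M_0$, where $M_0$ depends only on $p$. Hence $c\le M_0/\sqrt{2\mu}$. This completes the proof of Theorem 1.

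### D. Applications to the quadratic and cubic equations

In the variables of (1), the plane waves are

$$C_\kappa=\Big(\frac{\alpha-D\kappa^2}{b}\Big)^{1/p}e^{i\kappa(x-vt)},\qquad D\kappa^2<\alpha ,$$

and the front speed is $w=v+c\sqrt{\alpha D}$. Let $\kappa_0\le0<\kappa_1$. Then $C_{\kappa_0}$ invades $C_{\kappa_1}$ at every speed $w>v$ if and only if

$$D(\kappa_1-\kappa_0)^2\le5D\kappa_1^2-\alpha\qquad\text{for the nonlinearity }|C|C,$$

$$D(\kappa_1-\kappa_0)^2\le6D\kappa_1^2-2\alpha\qquad\text{for the nonlinearity }|C|^2C .$$

Reflection about $x=vt$, combined with complex conjugation, gives the fronts with $w<v$.

The invaded pattern need not be weak. For $\kappa_0=0$, its amplitude can be as large as $3/4$ of that of the uniform state in the quadratic case, and $\sqrt{3/5}$ of it in the cubic case.

The winding number of $Z(\xi,\cdot)$ is $-1$ far behind the front and $0$ far ahead of it. So $Z$ has a zero, and every front produces phase slips periodically in time.

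## V. CONCLUDING DISCUSSION

The waves of [1] are singular, have constant phase, and move with the flow. The waves obtained here are bounded, change the wavenumber of the pattern, and exist at every speed relative to the flow. Compared with [5], there is no restriction on amplitude or speed, every power $p>0$ is allowed, and for $q_0\le0$ the condition (5) is sharp.

As a by-product, (26) extends the classification of low-energy stationary states in [6, Proposition 3.1] from $k>1$ to the whole region proposed there, for $q_1<1$ and every $p$.

Several questions remain open. For $q_0>0$, Theorem 2 gives an invading wave whenever $k^2<\Lambda(q_1)$, but there are then several stationary states of lower energy, and we have not determined which one is left behind. When (5) fails, we have excluded only large speeds. Uniqueness and stability of the fronts, and the speed selected by localized perturbations, are not addressed here.
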